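\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{\Large\bf The parity breaking Ising motor:\\[2mm]
exact weak-driving currents in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cornu and Hilhorst found by simulation that the Ising chain
\[
\cH=-U_2\sum_k s_ks_{k+1}-U_3\sum_k s_ks_{k+1}s_{k+3}
\]
carries a particle current when its Kawasaki dynamics is driven by two
temperatures. We prove that this is so at weak driving, with the limit of
infinite length taken first. The leading term of the current is obtained in
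closed form for weak contact with a cold bath of arbitrary temperature, for an
arbitrary mixture of two hot baths, and, at half filling, for an arbitrary
periodic modulation of a high temperature. For $U_2=0$ the first order current
vanishes at all densities, and at half filling the second order current vanishes
too. This explains, at weak driving, the observed smallness of the pure triplet
current. The proofs require no knowledge of the stationary state.
\end{abstract}

\noindent
A Brownian motor turns unbiased fluctuations into directed motion. For this it
must violate both time reversal symmetry and parity
\cite{Julicher,Reimann,Hanggi}. These two conditions allow a current, but they do
not guarantee one \cite{Metzger}, and they fix neither its direction nor its size.
For one particle in a periodic potential such questions can often be settled by
direct calculation. They are harder when the asymmetry lies entirely in the
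interaction between many particles, because the stationary state is then unknown.
\vspace{2mm}

A minimal model of the latter kind is due to Cornu and Hilhorst \cite{CH}. Their
simulations showed that an Ising chain with a parity breaking triplet interaction
transports particles when it is coupled to two baths or to a periodically varying
temperature. They also met a puzzle. The triplet term by itself gives a very small
current, which at half filling almost disappears, whereas adding a parity
\emph{symmetric} pair term raises it by two orders of magnitude. A later
Wang--Landau study of a parity breaking spin exchange chain \cite{PhysA} reported
a current even in equilibrium, which Morello, Pelizzola, and Pretti \cite{Morello}
attribute to the algorithm. We know of no analytic result for the current of the
model of Ref.~\cite{CH}, and of no proof that it survives on an infinitely long
chain. This note supplies both.
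\vspace{2mm}

On a ring of $L$ spins $s_k=\pm1$ the Hamiltonian is
\beq
\cH(s)=-U_2\sum_{k}s_ks_{k+1}-U_3\sum_{k}s_ks_{k+1}s_{k+3}.
\eeq
We write $n_k=\frac12(1+s_k)$ for the occupation numbers, $\rho=\frac12(1+m)$ for
their conserved density, and
\[
\chi=\rho(1-\rho),\qquad \xi_k=n_k-\rho,\qquad \sigma_k=n_k-n_{k+1}.
\]
Let $s^k$ result from $s$ by an exchange across bond $k=(k,k+1)$, and let
$\nabla_k\psi(s)=\psi(s^k)-\psi(s)$. Then $\nabla_0\cH=2\sigma_0X$ with
\beq
X=U_2(s_{-1}-s_2)+U_3(s_{-3}s_{-2}-s_{-2}s_{-1}+s_{-1}s_2-s_2s_4).
\label{X}
\eeq
Exchanges occur in continuous time, at rates $w_k$ that are the translates of
\beq
w_0=\tfrac12(1-\sigma_0f).
\label{w}
\eeq
The two protocols of Ref.~\cite{CH} are the mixture of two baths of inverse
temperatures $\beta_1,\beta_2\ge0$ and the modulation of the temperature with
period $\tau$. They correspond to
\beq
f=(1-\lambda)\tanh\beta_1X+\lambda\tanh\beta_2X
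\qquad\mbox{and}\qquad f_t=\tanh\beta(t)X.
\eeq
An overbar denotes the average over a period; time dependence is always piecewise
continuous. Let $J_L$ be the long-time mean current through a bond, counted
positive towards increasing $k$. By $J$ we mean \emph{any} limit point of $J_L$ as
$L\to\infty$ with the density tending to $\rho\in(0,1)$ and all other parameters
fixed.
\vspace{2mm}

This order of limits is the main difficulty. On a fixed ring one may expand
around the symmetric exclusion process, as Marathe, Jain, and Dhar did for
exclusion pumps \cite{Marathe}. But the spectral gap closes as $L^{-2}$, so that
such an expansion gives no control of $J$. Hydrodynamic theorems for weakly driven
lattice gases \cite{BFG,JLT} likewise let the driving vanish as $L$ grows. At fixed
driving a long ring might separate into regions of different density, as happens
in a three-species model at arbitrarily weak asymmetry \cite{ABC}. An expansion
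around the homogeneous state would then be wrong already at first order. We shall
bound the current from both sides without assuming homogeneity.
\vspace{2mm}

There are four results. The first concerns weak contact with a cold bath. Take
$\beta_2=0$, any $\beta_1=\beta>0$, and $\eps=1-\lambda$. Set $x=2\beta U_2$,
$y=2\beta U_3$, and $W(y,x)=\tanh y\,\tanh x\,\tanh(y+x)$. Then
\beq
J=\eps j_1+O(\eps^{3/2}),\qquad
j_1=-\rho^3(1-\rho)^3\big[(1-\rho)W_-+\rho W_+\big],
\label{R1}
\eeq
where $W_\pm=W(y,x)+W(y,-x)+W(2y,\pm x)$. The same formula holds, with error
$O(\eps^{5/4})$, if $\beta(t)$ equals $\beta$ during a fraction $\eps$ of a fixed
period and vanishes otherwise. At half filling
\beq
j_1=-\frac{\sinh^2x}{32}\left[\frac{2\tanh y}{\cosh2x+\cosh2y}
+\frac{\tanh2y}{\cosh2x+\cosh4y}\right].
\label{half}
\eeq
\emph{Hence for all $U_2U_3\neq0$ and all $\beta>0$ the half-filled infinite chain
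is a motor at small $\eps>0$, and its current has the sign of $-U_3$.}

The second result covers every mixing parameter. Let
\[
b=(1-\lambda)\beta_1+\lambda\beta_2,\qquad
\kappa=\lambda(1-\lambda)(\beta_1-\beta_2)^2(\beta_1+\beta_2+b).
\]
As $\beta=\max(\beta_1,\beta_2)\to0$ we have, uniformly in $\lambda$ and in the
ratio of the temperatures,
\beq
J=-\tfrac12\kappa\,\big[U_2U_3(U_2+mU_3)(1-m^2)^3+O(\beta^{1/2})\big].
\label{R2}
\eeq
\emph{Hence if $U_2U_3(U_2+mU_3)\ne0$, any two distinct and sufficiently high
temperatures produce a current for all $0<\lambda<1$.} For $0<|U_2|<|U_3|$ the
current reverses near $m=-U_2/U_3$.

The third result concerns a modulation $\beta(t)=\eps g(t)$ of arbitrary shape and
period, $g(t)=\sum_\omega g_\omega\ee^{i\omega t}$. Let $z_\omega$ be the root of
$z+z^{-1}=2+i\omega$ with $|z|<1$. At $m=0$,
\beq
J=-\tfrac12\eps^2U_2U_3\sum_{\omega>0}\omega\,
|{\rm Im}\,z_\omega^2|\,|g_\omega|^2+o(\eps^2).
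\label{R3}
\eeq
The sum is strictly positive unless $g$ is constant.

The fourth result concerns the pure triplet model, $U_2=0$, with the two baths of
Eq.~(\ref{R1}). Here $j_1=0$ at all densities, and
\beq
J=\eps^2j_2(m)+o(\eps^2),\qquad j_2\mbox{ an odd polynomial in }m.
\label{R4}
\eeq
In particular $J=o(\eps^2)$ at half filling. At low density
\beq
j_2=\tfrac15\tanh^2y\,\tanh^22y\,\big[1-(6+5\tanh^2y)\alpha\big]\rho^3+O(\rho^4),
\label{R4b}
\eeq
where $\alpha$ is a pure number defined below. So $j_2$ is not the zero
polynomial, except possibly for a single value of $|y|>0$.
\vspace{2mm}

The first two results follow from one general estimate. Let $\la\cdot\ra$ denote
the average over independent spins of density $\rho$, and $\|\cdot\|$ the maximum
norm. Suppose that $|f_t|<1$ and
\[
f_t=\tanh bX+v_t,\qquad \ov{\|v_t\|}\le\delta_1\le\delta_2,\qquad
\ov{\|v_t\|^2}\le\delta_2^2,
\]
where $v_t$ is any function of $s_{-3},s_{-2},s_{-1},s_2,s_3,s_4$ and
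$\delta_1>0$. We claim that for small $|b|$ and $\delta_2$
\beq
\big|J+\chi\ov{\la v_t\ra}\big|\le
C\big(\delta_1\sqrt{\delta_2+|b|}+|b|\delta_2\big).
\label{main}
\eeq
Constants $C$ may depend on $U_2$, $U_3$, and $\tau$, but not on $L$ or on the
small parameters. Static rates are assigned the period $\tau=1$. During the proof,
which has four steps, $\rho$ is the exact density of the finite ring.
\vspace{2mm}

In the first step we bound the current by means of a biased ensemble. The
exponential weight used here is familiar from G\"artner's transformation
\cite{Gartner} and from the study of current fluctuations \cite{DL}. Let $Q_j(t)$
be the integrated current through bond $j$. Weight each history by
$\ee^{\theta Q_j(t)}$, with $\theta\neq0$ small, and normalize. By the
Perron--Frobenius theorem the resulting law of $s(t)$ approaches a unique,
positive, periodic law $\mu^j_t$. It satisfies
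\beq
\frac{\dd}{\dd t}\mu^j_t(\psi)=
\sum_k\mu^j_t\big(w_k\ee^{\theta\sigma_j\delta_{kj}}\nabla_k\psi\big)
+\mu^j_t\big(w_j(\ee^{\theta\sigma_j}-1)[\psi-\mu^j_t(\psi)]\big).
\label{evol}
\eeq
We abbreviate $\mu_t=\mu_t^0$. The mean of $\ee^{\theta Q_0(t)}$ grows at the rate
$\ov{\mu_t(w_0(\ee^{\theta\sigma_0}-1))}$, so that by Jensen's inequality
\beq
\theta J_L\le\ov{\mu_t\big(w_0(\ee^{\theta\sigma_0}-1)\big)}.
\label{jensen}
\eeq

Particle conservation gives $Q_j(t)=Q_{j-1}(t)-\xi_j(t)+\xi_j(0)$. Hence
$\mu_t^j$ is proportional to $\ee^{-\theta\xi_j}\mu_t^{j-1}$. By translation
invariance the normalizing factor does not depend on $j$. Going once around the
ring and using $\sum_j\xi_j=0$ shows that it equals one. With $\cS$ the shift
$\cS n_k=n_{k+1}$ we therefore have exactly
\beq
\mu^j_t=\ee^{-\theta\xi_j}\mu_t^{j-1},\qquad
\mu_t(\ee^{-\theta\xi_1}\cS\psi)=\mu_t(\psi).
\label{shift}
\eeq
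The choices $\psi=1$ and $\psi=n_0$ give
$\mu_t(\xi_1)=\frac12\theta\chi+O(\theta^2)$ and
$\mu_t(\xi_0)=-\frac12\theta\chi+O(\theta^2)$. We now expand (\ref{jensen}) in
$\theta$, using
\beq
\sigma_0^2=2\chi+(1-2\rho)(\xi_0+\xi_1)-2\xi_0\xi_1 .
\label{sig2}
\eeq
The terms in $\theta^2\chi$ cancel and there remains
\beq
{\rm sgn}(\theta)\Big[J_L+\tfrac12\ov{\mu_t(\sigma_0^2f_t)}\Big]\le
-\tfrac12|\theta|\,\bar\mu(\xi_0\xi_1)+C|\theta|\big(|\theta|+\ov{\|f_t\|}\big).
\label{key}
\eeq
The first term on the right will turn out to penalize any deviation of the local
density from $\rho$. This is what replaces the assumption of homogeneity.
\vspace{2mm}

In the second step we show that $\mu_t$ nearly obeys detailed balance for the
equilibrium rates $c_k$, the translates of $c_0=\frac12(1-\sigma_0\tanh bX)$. The
method is the local free energy balance of Holley and Stroock \cite{HS} and of
Fritz \cite{Fritz}, which we have to adapt to the bias. Put
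$\eta_t=\|v_t\|+|\theta|$, let $\eta$ be a small number with
$\ov{\eta_t^2}\le\eta^2$, and set $\ell_0=\lfloor1/\eta\rfloor$. Let the ring
contain more than $30\ell_0$ particles and more than $30\ell_0$ vacancies. We shall
prove that for any function $\psi$ of the spins in $[-\ell_0,\ell_0]$ and any
$|k|\le\ell_0-4$,
\beq
\ov{|\mu_t(c_k\nabla_k\psi)|}\le
C\eta\,\big[\bar\mu\big(\psi(s)^2+\psi(s^k)^2\big)\big]^{1/2}.
\label{db}
\eeq

Consider a window $[-\ell,\ell]$ with $\ell_0\le\ell\le9\ell_0$. We call the bonds
$|k|\le\ell-4$ interior. The other bonds that touch the window are its edge bonds;
they are interior for the window $\ell+5$. Let $P(\zeta)>0$ be the marginal law of
the window configuration $\zeta$. For an interior bond put
\[
a=c_k(\zeta)P(\zeta),\qquad a'=a(\zeta^k),\qquad
D_k^\ell=\sum_\zeta(\sqrt a-\sqrt{a'})^2\le2 .
\]
By the Cauchy--Schwarz inequality $D_k^\ell$ cannot decrease when the window is
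enlarged. For interior $j$, Eq.~(\ref{shift}) shows that $\mu_t^j/\mu_t$ is a
function of $\zeta$, lies between $\ee^{-9}$ and $\ee^{9}$, and changes by at most
a factor $\ee^{|\theta|}$ in an exchange. Consequently
\beq
D_k^\ell[\mu^j_t]\le C\big(D_k^\ell[\mu_t]+\theta^2\big),\qquad
D_k^\ell[\mu_t]\le C\big(D_k^\ell[\mu^j_t]+\theta^2\big).
\label{transfer}
\eeq

We work first with $\mu^j_t$. Let $\Phi=\log P+b\cH_\ell$, where $\cH_\ell$ contains
the interactions inside the window. Since $\sum\dot P=0$, the derivative of the
free energy $\mu_t^j(\Phi)$ is the right hand side of (\ref{evol}) with
$\psi=\Phi$. Its period average is zero. It consists of three kinds of terms.

(i) For an interior bond, detailed balance gives $\nabla_k\Phi=\log(a'/a)$. The
rate in (\ref{evol}) is $c_k(1+r)\ge0$ with $|r|\le C\eta_t$. By
$\log u\le2(\sqrt u-1)$ the contribution is at most
\[
2\sum_\zeta(1+r)\sqrt a\,(\sqrt{a'}-\sqrt a)\le
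-D_k^\ell+C\eta_t\sqrt{D_k^\ell}\le-\tfrac12D_k^\ell+C\eta_t^2 .
\]

(ii) An exchange on an edge bond either leaves $\zeta$ unchanged or applies a fixed
involution to it. Therefore $\mu_t^j(\ee^{\nabla_k\Phi})\le C$, and the positive
part $(\nabla_k\Phi)_+$ has a bounded second moment. Define $\tilde a$ like $a$,
but with the rate $w_k$ and the window $\ell+5$. Since $\nabla_k\Phi$ is odd under
the exchange, the contribution equals
\[
\sum(\tilde a-\tilde a')(\nabla_k\Phi)_+\le
2\sum\sqrt{\tilde a}\,(\sqrt{\tilde a}-\sqrt{\tilde a'})(\nabla_k\Phi)_+
\le C\Big(\sqrt{D_k^{\ell+5}}+\eta_t\Big),
\]
where we used $|\sqrt{w_k}-\sqrt{c_k}|\le C\eta_t$.

(iii) Let $\tilde\Phi=\Phi-\mu_t^j(\Phi)$. From $\mu_t^j(1/P)=2^{2\ell+1}$ and
Markov's inequality we get $\mu_t^j(\tilde\Phi^2)\le C\ell^2$. The last term of
(\ref{evol}) is therefore
$\theta\sum a\sigma_j\tilde\Phi+O(\ell|\theta|\eta_t)$, with $a$ taken at bond $j$.
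A pair $\zeta,\zeta^j$ with $a\ge a'$ contributes
$\sigma_j[(a-a')\tilde\Phi(\zeta)+a'\log(a/a')]$ to this sum, and
$0\le a'\log(a/a')\le a-a'$. The sum is thus bounded in modulus by
$\sum(a-a')_+(|\tilde\Phi|+1)$. As in (ii), the whole term is at most
$C\ell|\theta|\big((D_j^\ell)^{1/2}+\eta_t\big)$.

We add these bounds, average over a period, and return to $\mu_t$ by
(\ref{transfer}). For
$\Sigma_\ell=\sum_{|k|\le\ell-4}\ov{D_k^\ell[\mu_t]}$ and $\ell\le8\ell_0$ this
yields
\[
\Sigma_\ell\le C\Big[\eta+\sqrt{\Sigma_{\ell+5}-\Sigma_\ell}
+\ell|\theta|\,\big(\ov{D_j^\ell[\mu_t]}\big)^{1/2}\Big].
\]
The bond $j$ is still at our disposal. We take the one with the smallest
$\ov{D_j^\ell[\mu_t]}$. The last term is then at most $C\sqrt{\eta\Sigma_\ell}$ and
can be absorbed, whence
\beq
\Sigma_\ell\le C_1\big(\eta+\sqrt{\Sigma_{\ell+5}-\Sigma_\ell}\big).
\label{rec}
\eeq
Bounding the edge terms by a constant instead shows that $\Sigma_\ell\le C$.

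Suppose that $\Sigma_{3\ell_0}>2C_1\eta$. For $3\ell_0\le\ell\le8\ell_0$,
Eq.~(\ref{rec}) then gives
$\Sigma_{\ell+5}\ge\Sigma_\ell+\Sigma_\ell^2/4C_1^2$, and hence
$1/\Sigma_\ell-1/\Sigma_{\ell+5}\ge1/C$. Summing over $\ell_0$ steps we find
$1/\Sigma_{3\ell_0}\ge\ell_0/C$. In either case $\Sigma_{3\ell_0}\le C\eta$.

Some bond $|j|\le\ell_0$ therefore has $\ov{D_j^{3\ell_0}}\le C\eta^2$, for
$\mu_t$ and so also for $\mu^j_t$. Restrict the window to
$[-\ell_0,\ell_0]+j-k$, translate by $k-j$, which turns $\mu_t^j$ into $\mu_t^k$,
and use (\ref{transfer}) again. This gives
$\ov{D_k^{\ell_0}[\mu_t]}\le C\eta^2$ for every $|k|\le\ell_0-4$. Since
$\mu_t(c_k\nabla_k\psi)=\sum(a'-a)\psi$, the Cauchy--Schwarz inequality now yields
(\ref{db}).
\vspace{2mm}

The third step is a quantitative one-block estimate, in the spirit of
Ref.~\cite{GPV}. Let
\[
\eta'=\sqrt{\eta+|b|},\qquad \ell'=\lfloor1/\eta'\rfloor,\qquad
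\Xi=\frac1{\ell'}\sum_{k=1}^{\ell'}\xi_k,\qquad q=\bar\mu(\Xi^2)\ge0 .
\]
As $c_k=\frac12+O(b)$, Eq.~(\ref{db}) gives
$|\bar\mu(\nabla_k\psi)|\le C\eta'^2\|\psi\|$. Fix a set $A$ of $p$ sites and write
$\xi_A=\prod_{k\in A}\xi_k$. In the expansion of $\Xi^p$ a fraction $O(1/\ell')$ of
the terms have a repeated index. Each of the others arises from $\xi_A$ by
$O(\ell')$ exchanges. Thus
\beq
\bar\mu(\xi_A)=\bar\mu(\Xi^p)+O(\eta'),\qquad
\bar\mu(\xi_0\xi_1)=q+O(\eta').
\label{block}
\eeq
For $p\ge2$ we have $|\Xi^p|\le\Xi^2$, and for $p=1$ Eq.~(\ref{shift}) gives
$\mu_t(\xi_A)=O(\theta)$. Moreover, by (\ref{evol}) and (\ref{db}), $\mu_t(\xi_A)$
varies by only $O(\tau\eta)$ over a period. Any function $\psi$ of a fixed set of
spins is $\la\psi\ra$ plus a combination of such monomials. Hence for all $t$
\beq
|\mu_t(\psi)-\la\psi\ra|\le C_0\|\psi\|\,(q+\eta'),
\label{loc}
\eeq
where $C_0$ also depends on that set.
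\vspace{2mm}

In the fourth step we show that the equilibrium part of $f$ contributes little,
namely
\beq
|\bar\mu(\sigma_0^2\tanh bX)|\le C|b|\eta .
\label{eqpart}
\eeq
Let $\Delta_k$ be the change of $\cH$ when the spin at site $0$ is carried to site
$-k$ by $k$ successive exchanges. The intervening spins are merely shifted, so
$|\Delta_k|\le C$ for all $k$. Put $\psi_k=n_0\ee^{-b\Delta_k}$ and
$\varphi_k=\psi_k-n_0=O(b)$. To carry a spin from $1$ to $-k$ one starts with an
exchange on bond $0$. Therefore
\[
\cS\psi_{k+1}(s)=\psi_k(s^0)\,\ee^{-b\nabla_0\cH}=\psi_k(s^0)\,c_0(s)/c_0(s^0),
\]
from which follows the identity
\[
c_0\nabla_0\big(\psi_k/c_0-2n_0\big)
=\cS\varphi_{k+1}-\varphi_k-\sigma_0^2\tanh bX .
\]
The function in parentheses is $O(b)$. For $k<\ell_0/2$ the left hand side thus has
$\bar\mu$-average $O(b\eta)$ by (\ref{db}). By (\ref{shift}),
$\bar\mu(\cS\varphi_{k+1})=\bar\mu(\varphi_{k+1})+O(b\eta)$. When we average over
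$0\le k<\ell_0/2$ the $\varphi_k$ telescope to $O(b/\ell_0)$. This proves
(\ref{eqpart}).

We now insert (\ref{block}), (\ref{eqpart}), and (\ref{loc}) with
$\psi=\sigma_0^2v_t$ into (\ref{key}). Since
$\la\sigma_0^2v_t\ra=2\chi\la v_t\ra$, we obtain
\[
{\rm sgn}(\theta)\big[J_L+\chi\ov{\la v_t\ra}\big]\le
\tfrac12(C_0\delta_1-|\theta|)\,q+C(\delta_1+|\theta|)\eta'+C|b|\eta .
\]
The two choices $\theta=\pm C_0\delta_1$, with $\eta=(1+C_0)\delta_2$, eliminate the
unknown $q$ and establish (\ref{main}).
\vspace{2mm}

To deduce (\ref{R1}) we take $b=0$ and $\delta_1=\eps$, with $\delta_2=\eps$ for
the mixture and $\delta_2=\eps^{1/2}$ for the periodic protocol. This gives
$j_1=-\chi\la\tanh\beta X\ra$. Five sites occur in (\ref{X}). If none is occupied,
$X=0$. If one is occupied, $\beta X$ takes the values $0,\pm x,\pm y$, whose
contributions cancel. If two are occupied, the ten values are
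\[
0,\ \ y,\ \ y,\ \ 2y,\ \ -x,\ \ x-y,\ \ x-2y,\ \ x+y,\ \ -x-y,\ \ -x-y .
\]
Because $W(y,x)=\tanh y+\tanh x-\tanh(y+x)$, their hyperbolic tangents add up to
$W_-$. The remaining cases follow by reversing all spins, which amounts to
$x\to-x$. Hence
\beq
\la\tanh\beta X\ra=\rho^2(1-\rho)^3W_-+\rho^3(1-\rho)^2W_+ .
\label{avg}
\eeq
This proves (\ref{R1}). Eq.~(\ref{half}) follows from
$W(y,x)+W(y,-x)=4\sinh^2x\,\tanh y/(\cosh2x+\cosh2y)$.

Expansion of (\ref{avg}) in $\beta$ shows that $\la X\ra=0$ and
$\la X^3\ra=-6U_2U_3(U_2+mU_3)(1-m^2)^2$. Now let $b$ be the mean inverse
temperature defined above (\ref{R2}). Then $v$ equals
$\lambda(1-\lambda)(\beta_1-\beta_2)^2$ times the second divided difference of
$u\mapsto\tanh uX$ at $\beta_1,\beta_2,b$. So
$v=-\frac13\kappa X^3+O(\kappa\beta^2)$, and (\ref{main}) with
$\delta_1=\delta_2=C\kappa$ gives (\ref{R2}).
\vspace{2mm}

The last two results require the second order. Suppose that
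$f_t=\eps F_t+O(\eps^3)$, where $\la F_t\ra=0$ at all times and \emph{all}
densities. We expand
\[
F_t=\sum_B\hat F_t(B)\,\xi_B,\qquad \sigma_0^2F_t=\sum_AG_t(A)\,\xi_A .
\]
By assumption the $G_t(A)$ with a given $|A|=p$ add up to zero. Thus
$\sigma_0^2F_t$ is a finite combination of terms $\nabla_k\xi_A$. We choose $b=0$,
$\theta=\pm\eps^{7/4}$, and $\eta=C\eps$. Then
$\ov{|\mu_t(\sigma_0^2F_t)|}\le C\eps$ by (\ref{db}), and (\ref{key}) becomes
\beq
\pm\Big[J_L+\tfrac12\eps\,\ov{\mu_t(\sigma_0^2F_t)}\Big]\le
-\tfrac12\eps^{7/4}q+C\eps^{9/4}.
\label{key2}
\eeq
The two signs together imply $|J_L|\le C\eps^2$, and then $q\le C\eps^{1/4}$ for
each of them. By (\ref{loc}), $\mu_t$ tends locally to the product measure.

Fix the sign of $\theta$, and for $|A|=p\ge2$ define
\[
u_t(A)=\big[\mu_t(\xi_A)-\bar\mu(\xi_1\cdots\xi_p)\big]\big/\,2\eps\chi^p .
\]
By (\ref{db}) and (\ref{evol}), each $u_t(A)$ and its time derivative are bounded
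uniformly in $\eps$ and $L$. Any sequence with $\eps\to0$, and with $L$ as large as
required in the second step, therefore has a subsequence along which all $u_t(A)$
converge uniformly in $t$. Since $\theta/\eps\to0$, the limit is translation
invariant by (\ref{shift}).

The limit is thus a function on a graph $\Gamma_p$ whose vertices are the sets of
$p$ sites modulo translation. We label a vertex by its $p-1$ gaps, the distances
between successive sites. Each set $B$ of $p-1$ sites other than $0$ and $1$ defines
an edge from $B\cup\{0\}$ to $B\cup\{1\}$. Write
$du(B)=u(B\cup\{0\})-u(B\cup\{1\})$, and let $d^*$ be the adjoint of $d$. We have
$\nabla_0\xi_{B\cup\{0\}}=-\sigma_0\xi_B=-\nabla_0\xi_{B\cup\{1\}}$ and
$\la\sigma_0^2F_t\xi_B\ra=2\chi^p\hat F_t(B)$. The limit of (\ref{evol}) is
therefore
\beq
2\dot u_t=-d^*(du_t-\hat F_t).
\label{net}
\eeq
This describes a network of unit resistors with electromotive forces $\hat F_t$.

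Next apply (\ref{db}) with $k=0$ to $\psi=n_0\sum_Ba_B\xi_B$, a finite sum with real
coefficients. In the limit we get
$\ov{|\sum_Ba_B\,du_t(B)|}\le C(\sum_Ba_B^2)^{1/2}$. Hence every temporal Fourier
component of $du$ is square summable.

This condition fixes the solution of (\ref{net}) up to a constant. Indeed, a
Fourier component $h$ of the difference of two solutions has
$2i\omega h=-d^*dh$ with $dh$ square summable. For $\omega\ne0$, $h$ is then itself
square summable, and it vanishes because $d^*d$ is self-adjoint. For $\omega=0$ we
use an argument of a type known from the theory of infinite networks \cite{LP}. Let
$R$ increase every gap by one. It maps edges injectively to edges and moves every
vertex a bounded distance, so that $h\circ R^n-h$ is square summable. From $d^*dh=0$
it follows that $(dh,dh)=(dh,d(h\circ R^n))$. The right hand side tends to zero as
$n\to\infty$, because the squared norm of $d(h\circ R^n)$ is the tail of a
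convergent series. So $dh=0$.

Both signs of $\theta$ and all subsequences thus lead to the same $du$, and
(\ref{key2}) gives
\beq
J=\eps^2j_2+o(\eps^2),\qquad
j_2=-\sum_{|A|\ge2}\chi^{|A|}\,\ov{G_t(A)\,u_t(A)} .
\label{j2}
\eeq
For $p=2$ the vertices are the gaps $r\ge1$, and (\ref{net}) reads
\beq
\dot u(r)=I_{r-1}-I_r,\quad
I_r=u(r)-u(r+1)-\tfrac12\big[\hat F(\{-r\})-\hat F(\{r+1\})\big],
\label{pair}
\eeq
with $I_0=0$.

To obtain (\ref{R3}) we take $F_t=g(t)X$ and $m=0$, so that $s_k=2\xi_k$ and
$\sigma_0^2=\frac12(1-s_0s_1)$. The two cubic terms of $\sigma_0^2F_t$ are
translates with opposite signs and drop out of (\ref{j2}). The quartic terms drop
out because $\hat F=0$ on $\Gamma_4$, where $u$ is consequently constant. The
quadratic terms give $j_2=\frac18U_3\,\ov{gI_2}$. In (\ref{pair}) we now have
$I_r=u(r)-u(r+1)-2U_2g\,\delta_{r1}$. The square summable solution has Fourier
components $-2i\omega U_2g_\omega z_\omega^{\,r}$, whence
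\[
j_2=\tfrac12U_2U_3\sum_{\omega>0}\omega\,|g_\omega|^2\,{\rm Im}\,z_\omega^2 .
\]
The real and imaginary parts of $z+z^{-1}=2+i\omega$ show that
${\rm Re}\,z_\omega>0>{\rm Im}\,z_\omega$ for $\omega>0$. Hence
${\rm Im}\,z_\omega^2<0$, and (\ref{R3}) follows.
\vspace{2mm}

We turn to the pure triplet model. For $x=0$ the average (\ref{avg}) vanishes
identically, so (\ref{j2}) applies to $F=\tanh\beta X$. The finitely many nonzero
$\hat F(B)$ and $G(A)$ are polynomials in $\rho$, and $du$ is linear in $\hat F$.
Therefore $j_2$ is a polynomial. Reversing all spins leaves $F$ unchanged and
reverses $\sigma_k$, so that the rates (\ref{w}) imply the exact symmetry
\beq
J_L(\eps,m)=-J_L(-\eps,-m).
\label{sym}
\eeq
Since (\ref{j2}) is even in $F$, the polynomial $j_2$ is odd in $m$. This proves
(\ref{R4}).

It remains to find the coefficient of $\rho^3$. With $\gamma_1=\tanh y$ and
$\gamma_2=\tanh2y$, the values of $F$ on configurations of at most two particles
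give
\[
F=\gamma_1(n_4-n_{-3})+2\gamma_1(n_{-3}n_{-2}-n_2n_4)
+\gamma_2(n_{-1}n_2-n_{-2}n_{-1})+\dots,
\]
where the dots stand for products of three or more $n_k$. We substitute
$n_k=\rho+\xi_k$ and use (\ref{sig2}).

Terms with $p\ge4$ contribute $O(\rho^4)$ to (\ref{j2}). For $p=2$ all $I_r$
vanish, so that $u(1)$, $u(2)$, and $u(3)$ differ by $O(\rho)$. The weights $G$,
summed over translates, are $O(\rho)$ for these three gaps and $O(\rho^2)$ for the
others. Hence $p=2$ also contributes $O(\rho^4)$. For $p=3$ we may evaluate $G$ and
$\hat F$ at $\rho=0$. Writing the two gaps as indices, we find
\beq
j_2=-\rho^3\big[\gamma_2(u_{21}-u_{11})+2\gamma_1(u_{31}-u_{22})\big]+O(\rho^4).
\label{three}
\eeq
The electromotive forces sit on the four edges at the vertex $(1,2)$. Directed away
from it, they equal $2\gamma_1$ towards $(1,3)$ and $(2,2)$, and $\gamma_2$ towards
$(1,1)$ and $(2,1)$. The only neighbors of $(1,1)$ are $(1,2)$ and $(2,1)$. With
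${\bf 1}_{ij}$ the indicator of a vertex, the solution is therefore
\[
u=2\gamma_1{\bf 1}_{12}+(2\gamma_1-\gamma_2)\big(\tfrac12{\bf 1}_{11}+V\big),
\qquad d^*dV=\tfrac32({\bf 1}_{21}-{\bf 1}_{12}),
\]
with $dV$ square summable. By uniqueness we may choose $V$ odd under interchange of
the two gaps. We define $\alpha=V_{31}$. The vertex $(2,1)$ has the neighbors
$(1,1)$, $(2,2)$, $(1,2)$, and $(3,1)$, so the equation there reads
$5V_{21}-\alpha=\frac32$. Inserting this in (\ref{three}) and using
$2\gamma_1=\gamma_2(1+\gamma_1^2)$ we arrive at (\ref{R4b}).

The three sizes of current seen in Ref.~\cite{CH} thus correspond to three orders
in the driving. With pair interactions the current is generically of order $\eps$.
Without them it is generically of order $\eps^2$, because (\ref{avg}) vanishes. At
half filling the symmetry (\ref{sym}) removes this order as well. The period-seven
symmetry of the triplet Hamiltonian, proposed in Ref.~\cite{CH} as a possible cause,
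is needed for neither cancellation.
\vspace{2mm}

Some further comments are in order. For the couplings
$(U_2,U_3)=\sqrt2(\cos\phi,\sin\phi)$ and $\beta=1$ of Ref.~\cite{CH},
Eq.~(\ref{half}) gives $j_1\approx-3.4\times10^{-2}$ at $\phi=7\pi/8$ and
$j_1\approx-1.1\times10^{-3}$ at $\phi=5\pi/8$. This is consistent with the negative
current reported in the first case, and with the much smaller current and its
shallow minimum near $\lambda=0.8$ in the second. The periodic run of
Ref.~\cite{CH}, at $U_2=U_3=1$, is quoted with a positive current. Our formulas give
a negative one for these couplings, but that run lies outside their range of
validity.

Cornu and Hilhorst argued that the current should vanish as $\rho^3$ and as
$(1-\rho)^3$ at the two ends of the density range. The leading coefficients in
(\ref{R1}), (\ref{R2}), and (\ref{R4}) have this property.

They also expected the motor to work against a load. A uniform force $E$ replaces $X$
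by $X-E/2$ in $f$, and (\ref{main}) still applies. For $E=O(\kappa/b)$ it adds
$\frac12\chi bE$ to (\ref{R2}). The infinite chain therefore pumps particles uphill
until the load reaches, to leading order, the stalling value
\[
E=4(\kappa/b)\,U_2U_3(U_2+mU_3)(1-m^2)^2 .
\]

Finally, the proofs of (\ref{main}) and (\ref{j2}) use only translation invariance
and the finite range of $\cH$ and $f$. After adjusting the window margins they apply
to any chain of this kind.
\vspace{2mm}

In conclusion, we have proved that the parity breaking Ising chain is a Brownian
motor in the thermodynamic limit, and have determined the direction and the leading
magnitude of its current. The results are asymptotic in the strength of the driving.
They do not give the current at the simulated point $\lambda=\frac12$, $\beta_1=1$,
nor the first nonvanishing order for the half-filled pure triplet model. Those two
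questions remain open.

\end{document}
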